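\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}
\title{On isomorphisms of $3$-partite Cayley digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $m$-PCayley digraph of a group $G$ is a digraph on which $G$ acts semiregularly with $m$ orbits, none of which contains an arc. The group is called $m$PDCI if two such digraphs that are isomorphic by a map respecting the orbits are always isomorphic by a map normalizing $G$, and $m$PCI if this holds for graphs. Zhang, Feng, Yin and Zhou classified these groups for $m\geq 4$, where only four groups occur. We classify them for $m=3$, where there are infinitely many. The $3$PDCI-groups are $\mz_4$, $\mz_2^2$, the groups $\mz_{4p}$, $\mz_2^2\times\mz_p$ and $Q_{4p}$ with $p$ an odd prime, and the groups of square-free order $n$ with a cyclic subgroup of index at most $2$ such that, for each prime $\ell\mid n$, at most two prime divisors of $n$ are congruent to $1$ modulo $\ell$. The only further $3$PCI-group is $Q_8$. We also classify the $2$PDCI-groups whose order is divisible by neither $8$ nor $12$.

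\bigskip
\noindent{\bf Keywords:} $m$-PCayley digraph, Cayley isomorphism, $3$PCI-group, semiregular group.\\
{\bf 2020 Mathematics Subject Classification:} 05C25, 20B25.
\end{abstract}

\section{Introduction}

All groups and digraphs in this paper are finite. Let $G$ be a group, and let $S_{ij}\subseteq G$ be given for all distinct $i,j\in\{1,\dots,m\}$. The \emph{$m$-PCayley digraph} of $G$ with these connection sets has as its vertex set the disjoint union of the \emph{parts} $G_i=\{x_i: x\in G\}$, and its arcs are the pairs $(x_i,y_j)$ with $yx^{-1}\in S_{ij}$. It is a graph when $S_{ji}=S_{ij}^{-1}$ for all $i,j$. The right multiplications $x_i\mapsto(xg)_i$ form a semiregular group $R(G)$ of automorphisms. Let $N$ be the normalizer of $R(G)$ in the symmetric group on the vertices. Following \cite{ZFYZ}, an $m$-PCayley digraph $\Gamma$ of $G$ is \emph{$m$PCI} if every $m$-PCayley digraph of $G$ that is isomorphic to $\Gamma$ by a map permuting the parts is the image of $\Gamma$ under an element of $N$. The group $G$ is \emph{$m$PDCI} (resp.\ \emph{$m$PCI}) if all its $m$-PCayley digraphs (resp.\ graphs) are $m$PCI.

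These notions are modelled on that of a \emph{DCI-group}: a group $G$ for which $\Cay(G,S)\cong\Cay(G,S')$ implies that an automorphism of $G$ maps $S$ to $S'$. The cyclic DCI-groups were determined by Muzychuk \cite{Mu95,Mu97}. Recently Kov\'acs and Somlai \cite{KS} proved that dihedral groups of square-free order are DCI, Dobson and Morris \cite{DM} extended this to further groups with a cyclic subgroup of index $2$, and P\'alfy \cite{Pa} gave an updated list of candidates. The classification of DCI-groups is still open.

The case $m=2$ has been studied for circulant matrices by Wiedemann and Zieve \cite{WZ}, and for general groups by Arezoomand and Taeri \cite{AT} and by Dobson and Robson \cite{DR}. Restrictions on the Sylow subgroups of $2$PCI-groups are given in \cite{ZFZY}. The theory for arbitrary $m$ is due to Zhang, Feng, Yin and Zhou \cite{ZFYZ}. They proved that for $m\geq4$ the $m$PDCI-groups are $1$ and $\mz_2$, and that the only other $m$PCI-groups are $\mz_3$ and $D_6$, for $m=4,5$. Their classification leaves $m=2$ and $m=3$ open.

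Here we settle the case $m=3$ (see Theorem~\ref{main}).
\begin{itemize}
\item A group $G$ is $3$PDCI if and only if one of the following holds:
\begin{itemize}
\item[(a)] $|G|$ is square-free, $G$ has a cyclic subgroup of index at most $2$, and for each prime $\ell$ dividing $|G|$, at most two prime divisors of $|G|$ are congruent to $1$ modulo $\ell$;
\item[(b)] $G$ is $\mz_4$, $\mz_2^2$, $\mz_{4p}$, $\mz_2^2\times\mz_p$ or $Q_{4p}$, where $p$ is an odd prime.
\end{itemize}
\item A group is $3$PCI if and only if it is $3$PDCI or is $Q_8$.
\end{itemize}
For example, $\mz_{30}$ and $\mz_{105}$ are $3$PDCI, whereas the DCI-groups $\mz_{60}$, $\mz_{210}$ and $\mz_{3\cdot7\cdot13\cdot19}$ are not $3$PCI.

We do not settle $m=2$ completely, but we obtain the following (see Theorem~\ref{two}). Let $\F$ be the family of groups $C\rtimes T$ in which $C$ is cyclic of odd square-free order, $|T|\in\{1,2,4\}$, and $T$ induces a group of order at most $2$ on $C$, this group being trivial if $T\cong\mz_2^2$.
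\begin{itemize}
\item A group whose order is divisible by neither $8$ nor $12$ is $2$PDCI if and only if it lies in $\F$.
\end{itemize}
Every $2$PDCI-group is DCI (Lemma~\ref{dci}), so for these groups this strengthens the DCI property proved in \cite{DM,KS,Mu95}.

The positive results start from Babai's method of comparing two semiregular groups \cite{Ba}. We also use Muzychuk's idea of passing to a solvable overgroup and then to multipliers \cite{Mu99,Mu04}. The main new step is Lemma~\ref{freeze}: an isomorphism given by a multiplier that varies from point to point remains an isomorphism between two parts when the multiplier is frozen at any one point. With three parts one then needs three cosets in an abelian group to have a common element, and this is the source of the congruence condition in (a). Besides \cite{ZFYZ} and standard group theory, the proofs use two quoted results, Propositions~\ref{palfy} and~\ref{dmms}. The second depends on the classification of finite simple groups. We make no computer calculations.

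Section~\ref{s2} contains preliminaries. In Section~\ref{s3} we bring an isomorphism to a normal form, and in Section~\ref{s4} we study its multipliers. The classifications are proved in Section~\ref{s5}.

We write $\mz_n$, $D_n$ and $Q_n$ for the cyclic, dihedral and dicyclic groups of order $n$, and $\mz_n^*$ for the group of units modulo $n$. Maps are written on the left. A connection set that is not mentioned is empty, except that in a graph $S_{ji}=S_{ij}^{-1}$.

\section{Isomorphisms of $m$-PCayley digraphs\label{s2}}

Let $\Gamma$ and $\Gamma'$ be $m$-PCayley digraphs of $G$ with connection sets $S_{ij}$ and $S'_{ij}$. An isomorphism from $\Gamma$ to $\Gamma'$ is \emph{strict} if it fixes every part. Thus it is a tuple $f=(f_1,\dots,f_m)$ of permutations of $G$ such that
\[
yx^{-1}\in S_{ij}\iff f_j(y)f_i(x)^{-1}\in S'_{ij}.
\]
We call $\Gamma$ and $\Gamma'$ \emph{equivalent} if there are $\alpha\in\Aut(G)$ and $g_1,\dots,g_m\in G$ such that
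\begin{equation}\label{equiv}
S'_{ij}=g_j\,\alpha(S_{ij})\,g_i^{-1}\quad\text{for all }i\neq j.
\end{equation}
By composing $\alpha$ with an inner automorphism, we may always take $g_1=1$. To \emph{translate} $f$ is to replace each $f_i$ by a map $x\mapsto h'_if_i(h_ix)$ with $h_i,h_i'\in G$. This replaces $\Gamma$ and $\Gamma'$ by equivalent digraphs.

\begin{prop}[{\cite[Theorems 2.3 and 5.5]{ZFYZ}}]\label{source}
\leavevmode
\begin{itemize}
\item[\rm(1)] $N$ consists of the maps $x_i\mapsto(g_i\alpha(x))_{\sigma(i)}$ with $g_i\in G$, $\alpha\in\Aut(G)$ and $\sigma\in\mathrm{S}_m$.
\item[\rm(2)] For $m\geq3$, subgroups of $m$PCI-groups are $m$PCI.
\end{itemize}
\end{prop}

A strict isomorphism preserves each $|S_{ij}|$, so part (1) gives the following criterion.

\begin{lem}\label{crit}
If any two strictly isomorphic $m$-PCayley digraphs (resp.\ graphs) of $G$ are equivalent, then $G$ is $m$PDCI (resp.\ $m$PCI). Conversely, suppose that $\Gamma$ is $m$PCI and that only the identity $\sigma\in\mathrm{S}_m$ satisfies $|S_{\sigma(i)\sigma(j)}|=|S_{ij}|$ for all $i\ne j$. Then every $\Gamma'$ strictly isomorphic to $\Gamma$ is equivalent to $\Gamma$.
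\end{lem}

For a $3$-PCayley graph, the condition on $\sigma$ says that $|S_{12}|$, $|S_{13}|$ and $|S_{23}|$ are distinct.

\begin{lem}\label{dci}
Every $3$PCI-group and every $2$PDCI-group is a DCI-group.
\end{lem}

\begin{proof}
Groups of order at most $3$ are DCI, so let $|G|>3$. Let $\varphi$ be an isomorphism from $\Cay(G,S)$ to $\Cay(G,S')$, where $1\notin S\cup S'$. By taking complements we may assume that $1\leq|S|\leq(|G|-1)/2$. For $m=3$ take the graph with $S_{12}=S\cup\{1\}$, $S_{13}=\{1\}$ and $S_{23}=G\setminus\{1\}$. For $m=2$ take the digraph with $S_{12}=S\cup\{1\}$ and $S_{21}=\{1\}$. Define $\Gamma'$ in the same way from $S'$. Then $(\varphi,\dots,\varphi)$ is a strict isomorphism, and Lemma~\ref{crit} gives \eqref{equiv} with $g_1=1$. The sets other than $S_{12}$ force every $g_i$ to be $1$, so $\alpha(S)=S'$.
\end{proof}

Since subgroups of DCI-groups are DCI, P\'alfy's theorem can be stated as follows.

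\begin{prop}[{\cite[Theorem 2]{Pa}}]\label{palfy}
A DCI-group is a direct product of groups of pairwise coprime orders, each of which is elementary abelian, $\mz_4$, $Q_8$, $A_4$, or $D_{2b}$ or $Q_{4b}$ with $b>1$ odd and square-free.
\end{prop}

It is convenient to encode $\Gamma$ by colours. For $g\in G$, let $c_{ij}(g)$ record whether $g\in S_{ij}$ and whether $g^{-1}\in S_{ji}$. The \emph{colour} of $(x_i,y_j)$ is $c_{ij}(yx^{-1})$. Define $c'_{ij}$ from $\Gamma'$ in the same way. The strict isomorphisms are then the colour-preserving bijections that fix every part.

\section{Pairs of semiregular groups\label{s3}}

Let $f$ be a strict isomorphism from $\Gamma$ to $\Gamma'$, and let $A$ be the group of strict automorphisms of $\Gamma$. For $H\leq G$, let $R(H)$ be the group of right multiplications by elements of $H$, and put
\[
R^*(H)=f^{-1}R(H)f,\qquad R=R(G),\qquad R^*=R^*(G),\qquad X=\langle R,R^*\rangle\leq A.
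\]
Replacing $f$ by $fa$ with $a\in A$ conjugates $R^*$ by $a$. Conjugating by an element of $X$ replaces $X$ by a subgroup, so no block system is lost. Translating $f$ conjugates $R^*$ by a permutation that centralizes $R$.

In this section and the next, $G=C\rtimes T\in\F$. Write $C=P_1\times\dots\times P_k$, where $P_r=\mz_{p_r}$ and $p_1>\dots>p_k$, and put $C_r=P_1\times\dots\times P_r$. We write $C$ additively, and $x^{(r)}$ denotes the $r$th coordinate of $x\in C$. The abelian group $U=\Aut(C)=\prod_r\mz_{p_r}^*$ acts coordinatewise. Our first aim is to arrange that
\begin{equation}\label{star}
R(C_r)\text{ and }R^*(C_r)\text{ have the same orbits, for every }r.
\end{equation}
Once \eqref{star} holds on a part, these orbits are blocks of $X$. It therefore continues to hold on that part when $R^*$ is conjugated within $X$.

We use the following special case of a result of Dobson, Morris, Muzychuk and Spiga. A minimal block system may consist of a single block.

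\begin{prop}[{\cite[Proposition 5.1]{DMMS}}]\label{dmms}
Let $R_1$ and $R_2$ be regular permutation groups on one set, both isomorphic to the same group in $\F$. Suppose that $\langle R_1,R_2\rangle$ has a minimal block system whose block size is not a power of $2$. Then, for some $g\in\langle R_1,R_2\rangle$, the group $\langle R_1,g^{-1}R_2g\rangle$ has a block system whose block size is an odd prime.
\end{prop}

\begin{lem}\label{chain}
If $12\nmid|G|$, then some $X$-conjugate of $R^*$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
We may treat the parts one at a time, so assume that $R$ and $R^*$ are regular. We use induction on $|G|$, and may assume that $k\geq1$. Put $p=p_1$, $P=R(P_1)$ and $P^*=R^*(P_1)$. It suffices to make the orbits of $P$ and $P^*$ coincide, because induction then applies to the action on these orbits.

By Proposition~\ref{dmms} we may assume that $X$ has a block system $\B$ whose block size $q$ is a prime or $4$. If $q=p$, the blocks are the orbits of both $P$ and $P^*$. Otherwise $q<p$, since $12\nmid|G|$. If $q=|T|$, then $R(C)$ and $R^*(C)$ are regular on $\B$. If $q\neq|T|$, then the subgroups of order $q$ are normal in $G$, and $R$ and $R^*$ induce on $\B$ isomorphic regular groups in $\F$. In both cases, induction lets us assume that $P$ and $P^*$ have the same orbits on $\B$. The orbits of $\langle P,P^*\rangle$ then have length at most $pq<p^2$. Conjugate within this group so that $P$ and $P^*$ generate a $p$-group. They now have the same orbits.
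\end{proof}

For groups of order $12$ we also use automorphisms of $\Gamma$ that need not lie in $X$.

\begin{lem}\label{twelve}
If $|G|=12$ and $m=3$, then some $A$-conjugate of $R^*$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
Let $R(C)=\langle\rho\rangle$, $R^*(C)=\langle\lambda\rangle$ and $J=\langle\rho,\lambda\rangle$. Call a part \emph{good} if $\rho$ and $\lambda$ have the same orbits on it, and \emph{bad} otherwise. We must make all parts good.

The primitive groups of degree $12$ are $\mathrm{PSL}_2(11)$, $\mathrm{PGL}_2(11)$, $M_{11}$, $M_{12}$, $A_{12}$ and $\mathrm S_{12}$. Each has at most one conjugacy class of semiregular subgroups of order $3$ (see \cite{Atlas,DiM}). So a part on which $X$ is primitive can be made good. Hence we may assume that $X$ is imprimitive on every part and, by Sylow's theorem, that $J$ is a $3$-group.

On a bad part $G_i$, the orbits of $J$ have lengths $3$ and $9$. This rules out blocks of size $2$ or $6$, and blocks of size $3$ would make $G_i$ good. So $X$ has a system $\B_i$ of three blocks of size $4$, which we call \emph{cells}. Both $\rho$ and $\lambda$ permute $\B_i$ cyclically. The \emph{sign} of $G_i$ is the $\varepsilon=\pm1$ for which $\lambda$ acts on $\B_i$ as $\rho^\varepsilon$.

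The $J$-orbit of length $3$ meets each cell $B$ in one point $0_B$, and $J_B$ is transitive on the other three points. Thus $X_B$ is $2$-transitive on $B$. Identify $B$ with the regular Klein four-group $V_B$ on $B$, taking $0_B$ as zero. The nonzero elements of $B$ are called \emph{directions}. The elements of $J$ map cells to cells linearly, and $J$ is transitive on the set $D_i$ of nine directions in $G_i$.

\medskip
\noindent{\bf Claim 1:} If $x$ lies in a good part and $B$ is a cell, then all pairs in $\{x\}\times B$ have the same colour.

Let $Y$ be the normal closure of $J$ in $X$. It induces a $3$-group on every good part and on every $\B_i$. Let $M\trianglelefteq X$ be the kernel of $Y$ on all these sets. If $M$ were trivial on a bad part, then $Y$ would induce there a normal $3$-subgroup of a transitive group of degree $12$. Such a subgroup has no orbit longer than $3$, a contradiction. So $M$ is nontrivial, and hence transitive, on every cell. The claim follows.

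\medskip
Let $K$ be the kernel of $X$ on the set of all cells. Choose central involutions $z\in R$ and $z^*\in R^*$. They commute with $\rho$ and $\lambda$ respectively, so they lie in $K$, and they act on every cell as nonzero translations. Hence $K$ induces $V_B$, $A_4$ or $\mathrm S_4$ on each cell $B$. A pair of cells $B,B'$ from different parts is of one of three types.
\begin{itemize}
\item[(i)] $K$ is transitive on $B\times B'$.
\item[(ii)] $K$ induces a subgroup of index $2$ in $V_B\times V_{B'}$. Then there are unique directions $d\in B$ and $d'\in B'$ such that one $K$-orbit consists of the pairs $(x,y)$ satisfying both or neither of $x\in\langle d\rangle$ and $y\in\langle d'\rangle$. The other pairs form a second orbit. We say that $d$ and $d'$ are \emph{linked}.
\item[(iii)] The actions of $K$ on $B$ and $B'$ are equivalent. Then $K$ determines an isomorphism $\theta:V_B\to V_{B'}$, and we say that each direction $d\in B$ is \emph{linked} to $\theta(d)$.
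\end{itemize}
This is clear if $K$ induces four-groups on both cells. If $K$ is $2$-transitive on one of them and (i) fails, then the two permutation characters are equal. In that case (iii) holds, since $A_4$ and $\mathrm S_4$ each have only one transitive action of degree $4$. Note that $J$ preserves types and links.

\medskip
\noindent{\bf Claim 2:} No chain of links joins two distinct directions in the same part.

If $d\in B$ and $d'\in B'$ are linked, then $z$ induces $d$ on $B$ exactly when it induces $d'$ on $B'$. Chains of links define a $J$-invariant partition of $D_i$. The three directions induced by $z$ therefore form a union of classes, and they also form a $\rho$-orbit. If the classes are not singletons, then there are three classes, and $\rho$ fixes one of them and hence all. Using $z^*$, the same holds for $\lambda$. This contradicts the transitivity of $J$ on $D_i$.

\medskip
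Consider two bad parts of the same sign, and cells $B,B'$ in them. The group $J_B=J_{B'}$ is transitive on the directions of $B$, so type (ii) does not occur. In type (iii), the colour of $(x,y)$ depends only on $y-\theta(x)$. By the action of $J_B$, it depends only on whether $y=\theta(x)$.

Now consider bad parts $G_i,G_j$ of opposite signs. Then $J$ is transitive on $\B_i\times\B_j$, so all nine pairs of cells have the same type. By Claim~2, this type is not (iii). If it is (i), then $G_i\times G_j$ has a single colour. If it is (ii), we call the two parts \emph{crossed}. In that case the colour of the orbit containing $(0_B,0_{B'})$, and the colour of the other orbit, do not depend on $(B,B')$.

\medskip
\noindent{\bf Case 1:} No two parts are crossed.

The pairs of type (iii) join the cells into classes. By Claim~2, a class contains at most one cell from each part. By Claim~1 and the description above, a permutation lies in $A$ if it fixes the good parts pointwise, fixes every cell, and commutes with all the maps $\theta$. Take a class, and let $\varepsilon$ be the common sign of the parts that it meets. Define $\pi(\lambda^n(x))=\rho^{\varepsilon n}(x)$ for all $n$ and all $x$ in the cells of the class, and let $\pi$ fix the other parts pointwise. Then $\pi\in A$, and $\pi\lambda\pi^{-1}=\rho^\varepsilon$ on the parts met by the class. Doing this once for each $J$-orbit of classes makes all parts good.

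\medskip
\noindent{\bf Case 2:} Two parts, say $G_1$ and $G_2$, are crossed.

After interchanging $G_1$ and $G_2$ if necessary, either $G_2$ and $G_3$ are crossed or $G_2\times G_3$ has a single colour. Indeed, if $G_3$ is bad, we let $G_2$ be the part whose sign is opposite to that of $G_3$. If $G_3$ is good, take $x\in G_3$. One of $\rho^{\pm1}\lambda$ fixes $x$, and this element is transitive on $\B_1$ or on $\B_2$, say on $\B_2$. By Claim~1 and the transitivity of $R$ on $G_3$, the set $G_2\times G_3$ then has a single colour.

Each pair in $\B_1\times\B_2$ carries exactly one link. This identifies both $D_1$ and $D_2$ with $\B_1\times\B_2$ as $J$-sets. If $G_3$ is bad and has a linked direction, then by Claim~2 chains of links identify $D_3$ with $\B_1\times\B_2$ too. The cells of $G_3$ then correspond to those of $G_1$, because $J$ has the same kernel on $\B_1$ and $\B_3$, and the orbits of this kernel on directions determine the cells.

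Choose a transposition $\eta$ of $\B_2$. Let $\pi$ act as $(B,B')\mapsto(B,\eta(B'))$ on each $D_i$ identified above. Extend $\pi$ to the zeros so that it permutes the cells, and let it fix any remaining part pointwise. Then $\pi$ preserves links and fixes every cell outside $G_2$. By the description of the colours, $\pi\in A$. Since $\eta$ inverts the $3$-cycles on $\B_2$, the element $\pi$ conjugates $\lambda$ to $\rho^{\pm1}$ on the parts involved. Finally, if $G_3$ is bad and has no linked direction, then the permutation of Case~1, for a class consisting of one cell of $G_3$, makes $G_3$ good without moving the other parts.
\end{proof}

\begin{theorem}\label{normal}
Suppose that \eqref{star} holds. After conjugating $R^*$ within $X$ and translating $f$, we have
\begin{equation}\label{form}
f_i(tx)=\tau_i(t)\,\bigl(a_i(tx)\,x\bigr)\qquad(t\in T,\ x\in C),
\end{equation}
where $\tau_i\in\Aut(T)$, and $a_i:G\to U$ is a function whose $r$th coordinate $a_i^{(r)}$ is constant on every coset of $C_r$.
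\end{theorem}

\begin{proof}
By \eqref{star}, each $f_i$ permutes the cosets of each $C_r$. Fix $r$, and conjugate so that $R(P_r)$ and $R^*(P_r)$ generate a $p_r$-group. Inside each coset of $C_r$, they then induce the same cyclic group on the $p_r$ cosets of $C_{r-1}$. This family of cyclic groups is invariant under $R$ and $R^*$, so the property survives further conjugation within $X$. We may therefore assume it for all $r$.

Similarly, we may assume that $X$ induces a $2$-group on the cosets of $C$. A Sylow $2$-subgroup of $\mathrm S_4$ has only one regular subgroup of each isomorphism type. So $R$ and $R^*$ induce the same regular group on the cosets of $C$ in each part.

It follows that $X$ is solvable. Also, if $f_i(tx)=t'y$, then $t'$ depends only on $t$, and $y^{(r)}$ is an invertible affine function of $x^{(r)}$ whose coefficients depend only on the coset $txC_r$. It remains to remove the constant terms.

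Let $H_r=\{tx: x^{(r)}=0\}$, a Hall $p_r'$-subgroup of $G$. We use Hall's theorems \cite[Sections 9.1 and 9.2]{Ro}. Every $p_r'$-subgroup of $X$ lies in a Hall $p_r'$-subgroup. Moreover, any two families $(X_1,\dots,X_k)$, with $X_r$ a Hall $p_r'$-subgroup of $X$, are conjugate by a single element. Keeping $X$ fixed, we may thus conjugate $R^*$ so that one such family satisfies $R(H_r),R^*(H_r)\leq X_r$ for all $r$.

Applying the same theorems to a point stabilizer, we find in each part $G_i$ a point $\omega_i$ such that $X_r\cap X_{\omega_i}$ is a Hall $p_r'$-subgroup of $X_{\omega_i}$ for all $r$. The $X_r$-orbit of $\omega_i$ has length $|G|/p_r$, so it is an orbit of both $R(H_r)$ and $R^*(H_r)$. Translate so that $\omega_i=1_i$ and $f_i(1)=1$. Then $f_i(H_r)=H_r$ for all $r$, so the constant terms vanish. The permutation $\tau_i$ induced on $T$ fixes $1$ and normalizes the regular representation, so it is an automorphism.
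\end{proof}

\section{Multipliers of $m$-PCayley digraphs\label{s4}}

\begin{lem}\label{orbit}
Let an abelian group $W$ act on a set $\Omega$. Let $\lambda,\mu$ be automorphisms of an additive abelian group $E$ such that $\mu-\lambda$ is invertible. For $v\in E$, let $d_v,d'_v\in\Omega$, and let $A_v,B_v$ be nonempty subsets of $W$. Suppose that
\[
d'_{\mu t-\lambda s}=u\cdot d_{t-s}\quad\text{for all }s,t\in E\text{ and }u\in A_s\cup B_t.
\]
Then $d'_w=u\cdot d_v$ for all $v,w\in E$ and all $u\in\bigcup_s(A_s\cup B_s)$.
\end{lem}

\begin{proof}
The map $(s,t)\mapsto(t-s,\mu t-\lambda s)$ is a bijection of $E^2$. So all the $d_v$ lie in one orbit, and they have a common stabilizer $W_0$ because $W$ is abelian. Each set $A_s\cup B_t$ lies in one coset of $W_0$. Since $s$ and $t$ vary independently, this coset is always the same, and the result follows.
\end{proof}

For $u\in U$ and a function $d$ on $C$, define $u\cdot d$ by $(u\cdot d)(uz)=d(z)$. Call a function $a:C\to U$ \emph{triangular} if each coordinate $a^{(r)}$ is constant on every coset of $C_r$.

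\begin{lem}\label{freeze}
Let $a,b:C\to U$ be triangular, and let $d,d'$ be functions on $C$ such that
\[
d'\bigl(b(y)y-a(x)x\bigr)=d(y-x)\quad\text{for all }x,y\in C.
\]
\begin{itemize}
\item[\rm(1)] We have $d'=u\cdot d$ for every value $u$ of $a$ or of $b$.
\item[\rm(2)] If $d$ is not constant on $z+P_r$, then $a^{(r)}(x)=b^{(r)}(x+z)$ for all $x\in C$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $C=C_{k-1}\times P_k$, and for $v\in P_k$ put $d_v=d(\cdot,v)$ and $d'_v=d'(\cdot,v)$. The last coordinates of $a$ and $b$ are constants $\lambda$ and $\mu$. Let $\bar a$ and $\bar b$ consist of the other coordinates.

For fixed $s,t\in P_k$, the functions $\bar a(\cdot,s)$, $\bar b(\cdot,t)$, $d_{t-s}$ and $d'_{\mu t-\lambda s}$ satisfy the hypothesis over $C_{k-1}$. Hence (2) holds for $r<k$, and $d'_{\mu t-\lambda s}=\bar u\cdot d_{t-s}$ for every value $\bar u$ of $\bar a(\cdot,s)$ or $\bar b(\cdot,t)$.

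If $\lambda=\mu$, then (2) holds for $r=k$. Also $d'_{\lambda v}=\bar u\cdot d_v$ for all $v$ and all values $\bar u$ of $\bar a$ or $\bar b$, which is (1). If $\lambda\neq\mu$, then Lemma~\ref{orbit} gives $d'_w=\bar u\cdot d_v$ for all $v,w$ and all such $\bar u$. This again gives (1). It also shows that $d$ is constant on the cosets of $P_k$, so (2) is vacuous for $r=k$.
\end{proof}

For $s\in T$, let $c_{ij}[s]$ be the function $z\mapsto c_{ij}(sz)$ on $C$, and define $c'_{ij}[s]$ similarly.

\begin{theorem}\label{mult}
Let $f$ be a strict isomorphism of the form \eqref{form}, and let $i\neq j$.
\begin{itemize}
\item[\rm(1)] If $t,t'\in T$, and $u$ is a value of $a_i$ on $tC$ or of $a_j$ on $t'C$, then
\[
c'_{ij}[\tau_j(t')\tau_i(t)^{-1}]=u\cdot c_{ij}[t't^{-1}].
\]
\item[\rm(2)] If $c_{ij}$ is not constant on the coset $gP_r$, then $a_i^{(r)}(v)=a_j^{(r)}(gv)$ for all $v\in G$.
\end{itemize}
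\end{theorem}

\begin{proof}
Let $\gamma\in U$ be the map $z\mapsto tzt^{-1}$. By the definition of $\F$, the element $\tau_i(t)$ also acts on $C$ as $\gamma$. We have $(t'y)(tx)^{-1}=t't^{-1}\gamma(y-x)$. So Lemma~\ref{freeze} applies with $a(x)=a_i(tx)$, $b(y)=a_j(t'y)$ and
\[
d(z)=c_{ij}[t't^{-1}](\gamma z),\qquad d'(z)=c'_{ij}[\tau_j(t')\tau_i(t)^{-1}](\gamma z).
\]
Since $u$ commutes with $\gamma$, we obtain (1). For (2), write $v=tx$ and $gv=t'y$. Then $d$ is not constant on $y-x+P_r$, and Lemma~\ref{freeze}(2) applies.
\end{proof}

For $\tau\in\Aut(T)$ and $u\in U$, the map $(\tau,u):tx\mapsto\tau(t)(ux)$ is an automorphism of $G$. It carries $c_{ij}$ to $c'_{ij}$ exactly when $c'_{ij}[\tau(s)]=u\cdot c_{ij}[s]$ for all $s\in T$.

\section{$3$PCI- and $3$PDCI-groups\label{s5}}

\subsection{Groups that are not $3$PCI}

Except in the case of $\mz_2^3$, we construct strictly isomorphic digraphs that satisfy the size condition of Lemma~\ref{crit}, and we show that \eqref{equiv} with $g_1=1$ is impossible. The first construction uses quadratic maps, as does the construction for generalised dihedral groups in \cite{DMS}.

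\begin{lem}\label{square}
Let $p$ be an odd prime. Then $\mz_p^2$ is not $3$PCI, and no group containing $\mz_p^2$ is $2$PDCI.
\end{lem}

\begin{proof}
Let $H=\mz_p^2$, $e=(0,1)$ and $Y_\nu=\{(x,\nu x^2):x\in\mz_p\}$. Fix a nonsquare $\nu$, and put
\[
f_1(x,y)=\bigl(x,\ y+(1-\nu)x^2\bigr),\qquad f_2(x,y)=\bigl(\nu^{-1}x,\ y+(\nu^{-1}-1)x^2\bigr).
\]
For $v,w\in H$, expansion shows that the value of $y-\nu x^2$ at $f_2(w)-f_1(v)$ equals the value of $y-x^2$ at $w-v$. Let $\Gamma$ be the graph with
\[
S_{13}=\{0\},\qquad S_{12}=Y_1,\qquad S_{32}=H\setminus(Y_1+e),
\]
and define $\Gamma'$ in the same way from $Y_\nu$. Then $(f_1,f_2,f_1)$ is a strict isomorphism, and the sizes $1$, $p$, $p^2-p$ are distinct.

An equivalence gives an affine map taking $Y_1$ to $Y_\nu$ and $Y_1+e$ to $Y_\nu+e$. No nonzero translation fixes $Y_\nu$, so the linear part of this map fixes $e$. The map therefore has the form $(x,y)\mapsto(ax+a',\,y+bx+b')$, and $x^2+bx+b'=\nu(ax+a')^2$ for all $x$. Thus $\nu a^2=1$, a contradiction.

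Now let $H\leq G$. Take the $2$-PCayley digraph of $G$ with $S_{12}=Y_1$ and $S_{21}=(H\setminus(Y_1+e))^{-1}$, and its analogue for $Y_\nu$. Applying $(f_1,f_2)$ on each right coset of $H$ gives a strict isomorphism. Since $Y_1$ contains the identity and generates $H$, an equivalence has $g_2\in H$ and $\alpha(H)=H$. This yields the affine map just excluded.
\end{proof}

\begin{lem}\label{small}
The groups $\mz_2^3$, $A_4$ and $Q_8\times\mz_p$, with $p$ an odd prime, are not $3$PCI. The group $Q_8$ is not $3$PDCI.
\end{lem}

\begin{proof}
For $\mz_2^3$, let $S_{12},S_{13},S_{23}$ be the kernels of three distinct nonzero linear forms. Label each vertex by the values of the two forms belonging to its part. Each label occurs twice in each part, and two vertices in different parts are adjacent exactly when they agree in their common form. So the graph does not depend on the forms, up to strict isomorphism. However, no element of $N$ takes the graph of a dependent triple of forms to that of an independent triple.

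For $A_4=V\rtimes\langle t\rangle$ with $V=\langle a,b\rangle$, take the graphs with $S_{12}=S'_{12}=\langle a\rangle\cup Vt$, $S_{13}=\langle b\rangle$ and $S'_{13}=\langle ab\rangle$. Let $\sigma\in\Aut(V)$ fix $a$ and interchange $b$ and $ab$. The map $vt^n\mapsto\sigma(v)t^n$, applied on all parts, is a strict isomorphism. In an equivalence, $S_{12}$ forces $\alpha(a)=a$ and $\alpha(t)\in Vt$. Then $\alpha$ fixes $V$ pointwise, and $g_3\alpha(S_{13})\neq S'_{13}$.

Let $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$, and let $\beta$ be the automorphism $\qi\mapsto\qk\mapsto\qj\mapsto\qi$. Put
\[
D=\{x^{-1}\beta(x):x\in Q_8\}=\{1,\qi,\qj,\qk\}.
\]
Then $\beta(D)=D$ and $x^{-1}D\beta(x)=D$ for all $x$. Hence $yx^{-1}\in D$ if and only if $x^{-1}\beta(y)\in D$. So the maps $f_1(x)=x^{-1}$, $f_2(x)=\beta(x)^{-1}$ and $f_3(x)=x$ carry the connection set $S_{12}=D$ to $S'_{12}=D^{-1}$. They also preserve any $S_{13}$ and $S_{31}$ that are closed under negation. Every set $gDg'$ is a left translate of $D$, and so has an even number of minus signs, whereas $D^{-1}$ has three. Thus no equivalence can have $\alpha$ inner. But if we take the digraphs with $S_{13}=S_{13}'=\langle\qi\rangle$ and $S_{31}=S_{31}'=\langle\qj\rangle$, then $\alpha$ must be inner. So $Q_8$ is not $3$PDCI.

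For $Q_8\times\mz_p$, take the graphs with $S_{12}=D\times\{0\}$, $S'_{12}=D^{-1}\times\{0\}$ and
\[
S_{13}=S'_{13}=(\{\pm\qi\}\times\{0\})\cup(\{\pm\qj\}\times\{0,1\})\cup(\{\pm\qk\}\times\{0,1,2\}).
\]
The maps above, extended by the identity on $\mz_p$, give a strict isomorphism. The fibres of $S_{13}$ over $Q_8/\{\pm1\}$ have four distinct sizes. So $\alpha$ must again be inner on $Q_8$, and the same contradiction follows.
\end{proof}

\begin{lem}\label{three}
Let $G=C\rtimes\langle t\rangle$, where $t$ has prime order $\ell$ and $C=\mz_{p_1}\times\mz_{p_2}\times\mz_{p_3}$ for distinct primes $p_r\equiv1\pmod\ell$. Then $G$ is not $3$PCI.
\end{lem}

\begin{proof}
Choose epimorphisms $\chi_r:\mz_{p_r}^*\to\mz_\ell$. For $e\in\mz_\ell$ put
\[
D_{rs}(e)=\{x\in C: x^{(r)}\neq0,\ x^{(s)}\neq0,\ \chi_r(x^{(r)})-\chi_s(x^{(s)})=e\}.
\]
Let $\Gamma_e$ be the graph with $S_{12}=D_{12}(0)$, $S_{23}=D_{23}(0)$ and $S_{31}=D_{31}(e)t$. The three sizes $|C|(1-1/p_r)(1-1/p_s)/\ell$ are distinct.

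For $n\in\mz_\ell$ choose $w_r(n)$ with $\chi_r(w_r(n))=n$. Put $f_i(xt^n)=(u_i(n)x)t^n$, where
\begin{align*}
u_1(n)&=(w_1(n),\ w_2(n),\ w_3(n-1)),\\
u_2(n)&=(w_1(n),\ w_2(n),\ w_3(n)),\\
u_3(n)&=(w_1(n+1),\ w_2(n),\ w_3(n)).
\end{align*}
The multipliers $u_1(n)$ and $u_2(n)$ agree in coordinates $1,2$, and $u_2(n)$ and $u_3(n)$ agree in coordinates $2,3$. All these coordinates have character value $n$, so $S_{12}$ and $S_{23}$ are preserved. The set $S_{31}$ joins $(Ct^n)_3$ to $(Ct^{n+1})_1$. The multipliers $u_3(n)$ and $u_1(n+1)$ both have third coordinate $w_3(n)$ and first coordinate $w_1(n+1)$. Since multipliers commute with the action of $t$, the map $f$ is a strict isomorphism from $\Gamma_0$ to $\Gamma_{-1}$.

Suppose that these graphs are equivalent. Then $g_2,g_3\in C$. Let $\alpha$ act on $C$ as $u$, and put $e_r=\chi_r(u^{(r)})$, so that $uD_{rs}(0)=D_{rs}(e_r-e_s)$. Each $D_{rs}(e)$ projects onto the set of nonzero elements in coordinates $r$ and $s$. Hence it is a translate of $D_{rs}(e')$ only when $e=e'$. We obtain $e_1-e_2=0$, $e_2-e_3=0$ and $e_3-e_1=-1$, which is impossible.
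\end{proof}

\begin{lem}\label{fourpq}
A group $G=C\rtimes T\in\F$ of order $4p_1p_2$, with $p_1,p_2$ distinct odd primes, is not $3$PCI.
\end{lem}

\begin{proof}
Choose an involution $h\in T$ that is central in $G$, and $t\in T\setminus\langle h\rangle$. Write the elements of $H=\langle h\rangle\times C$ as $(x_0,x_1,x_2)\in\mz_2\times\mz_{p_1}\times\mz_{p_2}$. For both primes let $\chi$ denote the quadratic character, with values in $\mz_2$. An equation involving $\chi(x_r)$ includes the requirement $x_r\neq0$. Put
\[
D_r=\{x\in H:\chi(x_r)=x_0\}\quad(r=1,2),\qquad E_e=\{x\in C:\chi(x_1)+\chi(x_2)=e\}.
\]
Let $\Gamma_e$ be the graph with $S_{12}=D_1\cup D_2t$, $S_{13}=E_e\cup Ct$ and $S_{23}=\emptyset$. The three sizes are distinct, since $|S_{12}|-|S_{13}|=(p_1-1)(p_2-1)/2-1>0$.

Choose nonsquares $w_r\in\mz_{p_r}^*$. For $n\in\{0,1\}$ define
\[
f_1(xt^n)=f_3(xt^n)=(x_0,\ w_1^nx_1,\ w_2^{1-n}x_2)t^n,\qquad
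f_2(xt^n)=(x_0+n,\ w_1^nx_1,\ w_2^nx_2)t^n.
\]
Take a vertex $xt^n$ of $G_1$ and a vertex $yt^{n'}$ of $G_2$ or $G_3$. Their quotient $(yt^{n'})(xt^n)^{-1}$ is $d$ if $n'=n$, and $dt$ if $n'=1-n$, for some $d\in H$. Recall that $t^2\in\langle h\rangle$ and that $t$ acts by $\pm1$ on each coordinate.

Suppose that the second vertex lies in $G_2$. Then $f$ adds $n'$ to $d_0$. It multiplies $d_1$ by $w_1^{n'}$ in the first case, and $d_2$ by $w_2^{n'}$ in the second. So $S_{12}$ is preserved. Suppose that the second vertex lies in $G_3$. Then $f$ fixes $d_0$, and in the first case it multiplies $(d_1,d_2)$ by $(w_1^n,w_2^{1-n})$. Thus $f$ is a strict isomorphism from $\Gamma_0$ to $\Gamma_1$.

Suppose that these graphs are equivalent, and let $\alpha$ act on $C$ as $(u_1,u_2)$. The sizes of the intersections of $S_{13}$ with the cosets of $C$ give $g_3\in C$ and $\alpha(t)\in Ct$. Comparing projections as in Lemma~\ref{three}, we get $\chi(u_1)+\chi(u_2)=1$. The two cosets of $C$ outside $H$ are exactly those that meet $S_{12}$ in a union of cosets of $P_1$. So $g_2\in H$ and $\alpha(H)=H$, whence $\alpha(h)=h$. Now $D_1$ and $D_2t$ show that both $\chi(u_1)$ and $\chi(u_2)$ equal the $\mz_2$-coordinate of $g_2$, a contradiction.
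\end{proof}

\subsection{Groups that are $3$PCI}

In the next two lemmas, $G\in\F$ and $f$ is a strict isomorphism between $3$-PCayley digraphs of $G$. By Lemmas~\ref{chain} and~\ref{twelve} and Theorem~\ref{normal}, we may take $f$ in the form \eqref{form}.

Call a pair $\{i,j\}$ \emph{$r$-active} if $c_{ij}$ is not constant on some coset of $P_r$, and let $I_r$ be the union of the $r$-active pairs. If $\{i,j\}$ is not $r$-active, then $u\cdot c_{ij}[s]$ does not depend on $u^{(r)}$. Any two pairs in $\{1,2,3\}$ meet, so Theorem~\ref{mult}(2) gives the following.

\medskip
\noindent{\bf Observation:} The functions $a_i^{(r)}$ with $i\in I_r$ all have the same multiset of values.

\begin{lem}\label{sqfree}
Let $G\in\F$ have square-free order. Suppose that, for each prime $\ell$ dividing $|G|$, at most two of the primes $p_r$ are congruent to $1$ modulo $\ell$. Then $G$ is $3$PDCI.
\end{lem}

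\begin{proof}
Here every $\tau_i$ is trivial. Put
\[
U_{ij}=U_{ji}=\{u\in U: c'_{ij}[s]=u\cdot c_{ij}[s]\text{ for all }s\in T\}.
\]
By Theorem~\ref{mult}(1), this set contains every value of $a_i$ and of $a_j$. It is a coset of the stabilizer of $c_{ij}$ in $U$. By Lemma~\ref{crit}, it suffices to show that the three cosets have a common element.

A coset in $U$ is the product of its projections to the Sylow subgroups of $U$. So fix a prime $\ell$, let $W$ be the Sylow $\ell$-subgroup of $U$, and let $W_{ij}$ and $b_i$ be the projections of $U_{ij}$ and $a_i$ to $W$. We must find $u\in W_{12}\cap W_{13}\cap W_{23}$.

\medskip
\noindent{\bf Case 1:} $\ell\nmid|G|$.

The mean $\bar b_i=\bigl(\prod_{v\in G}b_i(v)\bigr)^{1/|G|}$ is a well-defined element of $W$. It lies in every coset that contains all the values of $b_i$, and so in $W_{ij}$. By the Observation, $\bar b_i^{(r)}$ is the same for all $i\in I_r$. Let $u^{(r)}$ be this common value, or $1$ if $I_r$ is empty. Then $u$ agrees with $\bar b_i$ in every coordinate $r$ for which $\{i,j\}$ is $r$-active. Hence $u\in W_{ij}$.

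\medskip
\noindent{\bf Case 2:} $\ell\mid|G|$.

By hypothesis, $W$ has at most two nontrivial coordinates. If it has two, say $r$ and $s$, call $\{i,j\}$ \emph{joint} if there is $g\in G$ such that $c_{ij}$ is constant on neither $gP_r$ nor $gP_s$. If it has fewer, no pair is joint. By Theorem~\ref{mult}(2), $b_i$ and $b_j$ have the same set of values when $\{i,j\}$ is joint.

If $\{i,j\}$ is not joint, then $W_{ij}$ is the product of its coordinate projections. To see this, we may assume that there are two coordinates. View $c_{ij}$ on a coset of $P_rP_s$ as a matrix. No nonconstant row meets a nonconstant column, so on this coset $c_{ij}$ depends on only one of the two coordinates. The group $W$ fixes each such coset. Hence, if $(w,w')\in W$ stabilizes $c_{ij}$, then so do $(w,1)$ and $(1,w')$. This proves the assertion.

If there is a joint pair, put $u=b_i(1)$ for some $i$ in such a pair. Otherwise choose each coordinate $u^{(r)}$ separately as a value of $b_i^{(r)}$ for some $i\in I_r$, or as $1$ if $I_r$ is empty. Since any two pairs meet, $u$ is a value of $b_i$ for every $i$ in a joint pair. So $u\in W_{ij}$ for all joint pairs. By the Observation, each $u^{(r)}$ is a value of $b_i^{(r)}$ for every $i\in I_r$. So $u^{(r)}$ lies in the $r$th projection of every $W_{ij}$, whether or not $\{i,j\}$ is $r$-active. Thus $u\in W_{ij}$ for the remaining pairs too.
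\end{proof}

\begin{lem}\label{fourp}
Let $G\in\F$ have order $4$ or $4p$, with $p$ an odd prime. Then $G$ is $3$PDCI.
\end{lem}

\begin{proof}
Here $k\leq1$, so each $a_i$ may be viewed as a function on $T$. Put $I_1=\emptyset$ if $k=0$. Let $u=a_1(1)$ if $1\in I_1$, and $u=a_2(1)$ otherwise. By the Observation, $u$ is a value of $a_i$ for every $i\in I_1$. Multipliers have no effect on a pair that is not active.

Since $\Aut(T)\leq\mathrm S_3$, two of the $\tau_i$ have the same parity. We may suppose that the parts were numbered so that $\tau_2^{-1}\tau_3$ has order $1$ or $3$.

Suppose that $\tau_2=\tau_3=\tau$. Apply Theorem~\ref{mult}(1) to $\{1,2\}$ and $\{1,3\}$ with $t=1$. Apply it also to $\{2,3\}$, choosing $t$ with $a_2(t)=u$ if this pair is active. For all three pairs we get $c'_{ij}[\tau(s)]=u\cdot c_{ij}[s]$. So the automorphism $(\tau,u)$ maps $\Gamma$ to $\Gamma'$.

Suppose that $\tau_2^{-1}\tau_3$ has order $3$. Then $T\cong\mz_2^2$ and $G$ is abelian. Write $T$ additively. As $\tau_3-\tau_2$ is invertible, Theorem~\ref{mult}(1) and Lemma~\ref{orbit} give
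\[
c'_{23}[s']=u\cdot c_{23}[s]\quad\text{for all }s,s'\in T.
\]
For $j=2,3$ choose $t_j\in T$, with $a_j(t_j)=u$ if $\{1,j\}$ is active, and put $g_j=(\tau_j-\tau_1)(t_j)$. Theorem~\ref{mult}(1) with $t'=t_j$ and $t=t_j-s$ gives
\[
c'_{1j}[\tau_1(s)+g_j]=u\cdot c_{1j}[s]\quad\text{for all }s\in T.
\]
So \eqref{equiv} holds with $\alpha=(\tau_1,u)$, with $g_1$ trivial, and with these $g_2,g_3$.
\end{proof}

\begin{lem}\label{quat}
The group $Q_8$ is $3$PCI.
\end{lem}

\begin{proof}
Let $f$ be a strict isomorphism between $3$-PCayley graphs of $G=Q_8$, and let $Z=\{\pm1\}$. Define $R$, $R^*$ and $X$ as in Section~\ref{s3}. By Sylow's theorem, we may assume that $X$ is a $2$-group. The centralizer of a regular $Q_8$ contains only one involution, namely the central involution of that $Q_8$. Since $X$ induces a group with nontrivial centre on each part, $R$ and $R^*$ have the same central involution. Hence $f_i(-x)=-f_i(x)$. Translate so that $f_i(1)=1$.

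There are $48$ permutations of $Q_8$ with these two properties. They are the $24$ automorphisms and the $24$ anti-automorphisms, and they all commute with the inversion map $\iota$. Taking $x=1$ or $y=1$ in the definition of a strict isomorphism gives
\begin{equation}\label{both}
S'_{ij}=f_i(S_{ij})=f_j(S_{ij}).
\end{equation}
For a given pair, write $S=S_{ij}$ and $\beta=f_i^{-1}f_j$, so that $\beta(S)=S$. By the \emph{parity} of $f_i$ we mean the parity of the permutation that it induces on $G/Z$.

If $f_i$ is an automorphism, then $yx^{-1}\in S$ if and only if $\beta(y)x^{-1}\in S$. So $\beta(y)y^{-1}S=S$ for all $y$. If $\beta\neq1$, it follows that $ZS=S$. If $\beta$ has order $3$ on $G/Z$, it follows that $S$ is $\emptyset$ or $G$.

Suppose that both automorphisms and anti-automorphisms occur among the $f_i$. Then one $f_i$ differs in kind from the other two, and both connection sets at its part are $Z$-invariant. Since $\iota$ is trivial on $G/Z$, we may replace this $f_i$ by $\iota f_i$. So we may assume that all three maps are of the same kind. We may also assume that $f_1$ and $f_2$ have the same parity.

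\medskip
\noindent{\bf Case 1:} All the $f_i$ are automorphisms.

If two of them coincide, this automorphism maps $\Gamma$ to $\Gamma'$ by \eqref{both}. Otherwise all the connection sets are $Z$-invariant. If $f_1$ and $f_2$ agree on $G/Z$, then $f_1$ maps $\Gamma$ to $\Gamma'$. If they do not, then $S_{12}$ is $\emptyset$ or $G$, and $f_3$ maps $\Gamma$ to $\Gamma'$.

\medskip
\noindent{\bf Case 2:} All the $f_i$ are anti-automorphisms.

Let $\Pi\cong\mathrm S_3$ be the group that permutes $\qi,\qj,\qk$, fixes $1$ and commutes with negation, and let $\omega\in\Pi$ have order $3$. The transpositions of $\Pi$ are anti-automorphisms. Since $f_i(g^{-1}xg)=f_i(g)f_i(g^{-1}x)$, we can change $f_i$ by any inner automorphism through a translation. So we may assume that each $f_i$ either lies in $\iota\langle\omega\rangle$ or is a transposition of $\Pi$. After composing all the $f_i$ with the automorphism $\iota f_1^{-1}$, we may also assume that $f_1=\iota$. Then $f_2\in\iota\langle\omega\rangle$.

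Now $yx^{-1}\in S$ if and only if $x^{-1}\beta(y)\in S$. So $S$ is invariant under all the maps $s\mapsto x^{-1}s\beta(x)$. Their orbits are as follows.
\begin{itemize}
\item[(i)] If $\beta=1$, the orbits are the conjugacy classes. So $S^{-1}=S$, and some transposition of $\Pi$ fixes $S$.
\item[(ii)] If $\beta=\omega^{\pm1}$, the orbits are $\pm\{1,\varepsilon\qi,\varepsilon\qj,\varepsilon\qk\}$ for one sign $\varepsilon$. So $\Pi$ fixes $S$.
\item[(iii)] If $\beta=\iota\pi$ for a transposition $\pi$, say $\pi=(\qj\ \qk)$, the orbits are $\langle\qi\rangle$, $\{\qj,-\qk\}$ and $\{-\qj,\qk\}$. So $S^{-1}=-S$.
\end{itemize}

Suppose that $f_3\in\iota\langle\omega\rangle$. If $f_1=f_2=f_3$, then $\Gamma'=\Gamma$ by (i). Otherwise at most one pair is of type (i), and the others are of type (ii). So a single transposition $\pi$ fixes $S_{12}$, $S_{13}$ and $S_{23}$. Let $\varphi$ be the repeated map among the $f_i$ if there is one, and let $\varphi=f_1$ otherwise. By \eqref{both} and (ii), $\varphi(S_{ij})=S'_{ij}$ for all pairs. Hence the automorphism $\varphi\pi$ maps $\Gamma$ to $\Gamma'$.

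Suppose that $f_3$ is a transposition, so that $S_{13}$ and $S_{23}$ are of type (iii). Put $\alpha=1$ if $f_1=f_2$, and $\alpha=\iota f_3$ otherwise. By \eqref{both} and (i)--(iii), we have $S'_{12}=\alpha(S_{12})$ and $S'_{i3}=-\alpha(S_{i3})$ for $i=1,2$. So \eqref{equiv} holds with $g_1=g_2=1$ and $g_3=-1$.
\end{proof}

\subsection{The classifications}

\begin{theorem}\label{main}
Let $G$ be a finite group.
\begin{itemize}
\item[\rm(1)] $G$ is $3$PDCI if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $|G|$ is square-free, $G$ has a cyclic subgroup of index at most $2$, and for each prime $\ell$ dividing $|G|$, at most two prime divisors of $|G|$ are congruent to $1$ modulo $\ell$;
\item[\rm(b)] $G$ is $\mz_4$, $\mz_2^2$, $\mz_{4p}$, $\mz_2^2\times\mz_p$ or $Q_{4p}$, where $p$ is an odd prime.
\end{itemize}
\item[\rm(2)] $G$ is $3$PCI if and only if $G$ is $3$PDCI or $G=Q_8$.
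\end{itemize}
\end{theorem}

\begin{proof}
The groups in (a) and (b) are $3$PDCI by Lemmas~\ref{sqfree} and~\ref{fourp}. The group $Q_8$ is $3$PCI but not $3$PDCI, by Lemmas~\ref{quat} and~\ref{small}. Since $3$PDCI-groups are $3$PCI, it remains to show that a $3$PCI-group $G\neq Q_8$ satisfies (a) or (b).

By Lemma~\ref{dci}, $G$ is a DCI-group. By Proposition~\ref{source}(2) and Lemmas~\ref{square} and~\ref{small}, it has no subgroup $\mz_2^3$, $A_4$, $\mz_p^2$ or $Q_8\times\mz_p$ with $p$ odd. Proposition~\ref{palfy} now gives $G=C\rtimes T\in\F$. If $|T|=4$, then Lemma~\ref{fourpq}, applied to subgroups, shows that $|C|$ is $1$ or a prime. This is (b). If $|T|\leq2$, then Lemma~\ref{three}, applied to subgroups, gives (a).
\end{proof}

\begin{theorem}\label{two}
Let $G$ be a finite group whose order is divisible by neither $8$ nor $12$. Then $G$ is $2$PDCI if and only if $G\in\F$. In that case, any two strictly isomorphic $2$-PCayley digraphs of $G$ are equivalent.
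\end{theorem}

\begin{proof}
The necessity follows from Lemma~\ref{dci}, Proposition~\ref{palfy} and Lemma~\ref{square}. Conversely, let $G\in\F$. By Lemma~\ref{chain} and Theorem~\ref{normal}, a strict isomorphism may be taken in the form \eqref{form}. Theorem~\ref{mult}(1) with $t=1$ shows that the automorphism $(\tau_2,a_1(1))$ carries $c_{12}$ to $c'_{12}$. So the two digraphs are equivalent, and $G$ is $2$PDCI by Lemma~\ref{crit}.
\end{proof}

In particular, the bipartite \'Ad\'am problem of \cite{WZ} has a positive answer for every square-free $n$. If two $n\times n$ circulant $(0,1)$-matrices differ by permutations of rows and columns, then their supports $S,S'\subseteq\mz_n$ satisfy $S'=uS+v$ for some $u\in\mz_n^*$ and $v\in\mz_n$.

\end{document}
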